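\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\nl}[2]{\|#2\|_{L^{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

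\title{Finite-time blow-up in the whole space for 3D micropolar fluid
equations with vanishing spin viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider unforced micropolar flows in $\R^3$ with zero spin viscosity and
positive gyroviscosity. We construct finite energy solutions, with $C^1$
velocity and continuous microrotation, whose vorticity becomes infinite at one
point at a prescribed time $T$, at the rate $(T-t)^{-8}$. The initial velocity
gradient and microrotation are Dini continuous and smooth outside the origin.
The datum lies in a Besov space where the system is locally well posed, and all
the Leray solutions starting from it develop the same singularity. The solution
stays arbitrarily small in $H^{5/2}\times H^{3/2}$ up to time $T$, so the
Prodi--Serrin conditions do not prevent the breakdown. The growth comes from the
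focusing of inertial waves, which the gyroviscosity creates at small scales.
\end{abstract}

\section{Introduction}

This paper is about the formation of singularities in three-dimensional
micropolar fluids. The model, due to Eringen \cite{Eri} (see \cite{Luk} for its
mathematical theory), couples the velocity $u$ of an incompressible fluid to the
angular velocity $w$ of the particles it carries:
\begin{equation}\label{MP}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla\pi=(\mu+\chi)\Delta u+2\chi\curl w,
\qquad x\in\R^3,\ t>0,\\
&\partial_tw+u\cdot\nabla w=\gamma\Delta w+\kappa\nabla(\dive w)
 +2\chi\curl u-4\chi w,\\
&\dive u=0 .
\end{aligned}
\right.
\end{equation}
Here $\mu$ is the kinematic viscosity, $\chi$ the vortex viscosity, $\gamma$ the
spin viscosity and $\kappa$ the gyroviscosity. Unless otherwise stated, we
assume that
\begin{equation}\label{coef}
\gamma=0,\qquad \kappa>0,\qquad \chi>0,\qquad \mu\ge0 .
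\end{equation}

When $\gamma>0$ the system is parabolic and its regularity theory follows that
of the Navier--Stokes equations. Small data in critical spaces give global
smooth solutions \cite{CM}, and Prodi--Serrin conditions rule out singularities
\cite{Yuan}. In dimension two the spin viscosity can be removed without losing
global regularity \cite{DZ}. Much less is known in dimension three for
$\gamma=0$. Global strong solutions have been obtained for data small in $H^s$,
$s>3/2$, by Niu and Shang (see the account in \cite{BBBIP}), and for small $H^2$
data in a strip by Zhao \cite{Zhao}, who points out that global well-posedness
in 3D is open. For general finite energy data, Brandolese, Braz e Silva,
Busuioc, Iftimie and Perusato \cite{BBBIP} construct global weak solutions,
called restricted Leray solutions, and show that they decay as their linear
part does. They stress that the enstrophy identity of the planar problem is lost
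in 3D. This leaves the question whether a flow without spin viscosity keeps its
regularity, at least when the velocity is so small that no singularity of
Navier--Stokes type can occur. We show that it need not.

For $z=(u,w)$ we set $z^\sharp=(\nabla u,w)$. For $3<p<\infty$ we use the spaces
\[
\HH=\{z\in H^{5/2}\times H^{3/2}:\ \dive u=0\},\qquad
\XX_p=\HH\cap\bigl(B^{1+3/p}_{p,1}\times B^{3/p}_{p,1}\bigr).
\]
If $z\in\XX_p$, then $z^\sharp$ is bounded and continuous. Our first result,
proved by standard methods, says that $\XX_p$ is a class of strong solutions.
Leray solutions are defined in Section~\ref{sec:strong}; they include the
restricted Leray solutions of \cite{BBBIP}.

\begin{theorem}\label{th:local}
Assume \eqref{coef} and let $3<p<\infty$. For every $z_0\in\XX_p$, system
\eqref{MP} has a unique solution $z\in C([0,T_0];\XX_p)$ with $z(0)=z_0$, where
$T_0>0$ depends only on the coefficients, on $p$ and on $\|z_0\|_{\XX_p}$. Every
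Leray solution with datum $z_0$ agrees with $z$ on $[0,T_0]$.
\end{theorem}

The main result is that these solutions can blow up.

\begin{theorem}\label{th:main}
There is an exponent $p\in(3,\infty)$ with the following property. Assume
\eqref{coef}, and let $T>0$ and $\epsilon_0>0$. Then \eqref{MP} has an
axisymmetric solution
\[
z=(u,w)\in C([0,T);\XX_p)\cap C([0,T];\HH)
\]
such that:
\begin{itemize}
\item[i)] As $t\uparrow T$,
\[
|\curl u(0,t)|\simeq|w(0,t)|\simeq(T-t)^{-8},
\]
while $\nabla u$ and $w$ are bounded on $\{|x|\ge r\}\times[0,T)$ for every
$r>0$.
\item[ii)] $\|u(t)\|_{H^{5/2}}+\|w(t)\|_{H^{3/2}}\le\epsilon_0$ for
$0\le t\le T$.
\item[iii)] The datum $z_0$ is $C^\infty$ outside the origin and decays rapidly
at infinity with all its derivatives. For some $a>1$ and $C>0$,
\begin{equation}\label{dini}
|z_0^\sharp(x)-z_0^\sharp(y)|\le C\Bigl(\log\frac1{|x-y|}\Bigr)^{-a},
\qquad |x-y|\le\tfrac12 .
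\end{equation}
\item[iv)] Every Leray solution with datum $z_0$ agrees with $z$ on $[0,T]$.
\end{itemize}
\end{theorem}

There is no force and no boundary in this statement, and we know of no earlier
singularity for \eqref{MP} in that setting. By ii), the velocity satisfies all
the Prodi--Serrin conditions with arbitrarily small norms. Since $T$ and
$\epsilon_0$ are independent, smallness of the energy does not bound the time at
which a Leray solution can lose its regularity. The singularity is due to the
absence of spin viscosity: if $\mu>0$ and $\epsilon_0$ is small, the same datum
gives a global strong solution for every $\gamma>0$, see
Proposition~\ref{prop:spin}.

\begin{remark}
What breaks down is the boundedness of $\nabla u$ and $w$; the solution stays in
$\HH$ at time $T$. The modulus \eqref{dini} satisfies the Dini condition, but it
is not a H\"older modulus. We do not prove blow-up from H\"older or smooth data,
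and we do not treat the case $\kappa=0$.
\end{remark}

Let us describe the mechanism. We set
\[
\nu=\mu+\chi,\qquad \theta=\frac{2\chi}{\nu},\qquad
\alpha=4\chi-2\chi\theta=\frac{4\chi\mu}{\nu}.
\]
At small scales the first equation reduces to $\nu\Delta u+2\chi\curl w=0$, and
the term $\kappa\nabla(\dive w)$ forces $w$ to be divergence free. It then acts
as a pressure, and one is led to
\begin{equation}\label{model}
\partial_tw+u\cdot\nabla w+\nabla q+\alpha w=0,\qquad \dive w=0,\qquad
\curl u=\theta w .
\end{equation}
There is no stretching term in \eqref{model}, and a plane wave carried by a
linear flow is never amplified. However, in a rotating flow the pressure makes
these waves dispersive. A packet that has been turned through an angle $\Theta$
can focus and gain a factor $\Theta^{3/2}$ in amplitude. An axial strain can
then freeze the focused packet into a column. Such a column adds to the rotation
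at the origin, and while it forms it produces the strain needed to freeze the
next packets. Because the gain $\Theta^{3/2}$ is superlinear, infinitely many
packets with summable initial amplitudes drive the rotation to infinity in
finite time.

Several ingredients come from earlier work. Building a singularity from layers
of increasing frequency, each of which sees the previous ones as a linear flow,
is the method of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ}, used without force
in \cite{CMZZ}. The blow-up from smooth data for the Euler equations obtained by
OpenAI (see \cite{Zheng}) also adds layers to exact smooth solutions. In these
works a layer grows by a stretching instability, which is not available in
\eqref{model}. The idea that many weak scales can act together through the
velocity gradient at the origin is found in \cite{BL,Elg}. Plane waves in linear
flows are classical \cite{CC}. The decay of inertial waves is usually used to
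prove regularity \cite{KLT,GPW}; we use it backward in time, in the spirit of
the dispersive blow-up of Bona and Saut \cite{BS}. The new point is the feedback
between focusing and freezing in Section~\ref{sec:ampli}.

\subsection*{Notations}
We write $\P$ for the Leray projector, $\langle\cdot,\cdot\rangle$ for the $L^2$
scalar product, and $\dot\Delta_j$ for the homogeneous dyadic blocks. For Besov
spaces we follow \cite{BCD}. We use the norms
\[
\|z\|_\HH^2=\nl2z^2+\|z^\sharp\|_{\dot H^{3/2}}^2,\qquad
\|z\|_{\XX_p}=\|z\|_\HH+\|z^\sharp\|_{\dot B^{3/p}_{p,1}} .
\]
The first one controls $\nl\infty u$, $\nl3{\nabla z}$ and $\nl3{\nabla^2u}$. We
denote by $\St_u(t)$ the supremum in $x$ of the operator norm of
$\frac12(\nabla u+\nabla u^T)$. Finally, $\ee_3=(0,0,1)$,
$\eta_h=(\eta_1,\eta_2,0)$ and $D=\operatorname{diag}(-\frac12,-\frac12,1)$. The
relation $f\simeq g$ means that $f/g$ stays between two positive constants.

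\section{Strong solutions and insertion of a layer}\label{sec:strong}

In this section we show that a weak, highly concentrated linear wave can be
added to a smooth solution with a small error. The time $T$ is fixed, and the
constants may depend on $T$ and on the coefficients.

The linear terms of \eqref{MP} define the symmetric bilinear form
\[
\DD(z,z_1)=\mu\langle\nabla u,\nabla u_1\rangle
+\chi\langle\curl u-2w,\curl u_1-2w_1\rangle
+\kappa\langle\dive w,\dive w_1\rangle .
\]
Since $\nl2{\curl u}=\nl2{\nabla u}$, it satisfies
\begin{equation}\label{coer}
\DD(z,z)\ge\frac\nu2\nl2{\nabla u}^2+\kappa\nl2{\dive w}^2-C\nl2w^2 .
\end{equation}
A \emph{Leray solution} on $[0,T]$ is a distributional solution
$z\in C_w([0,T];L^2)$ such that $\nabla u$ and $\dive w$ belong to
$L^2((0,T)\times\R^3)$ and
$\nl2{z(t)}^2+2\int_0^t\DD(z,z)\le\nl2{z(0)}^2$ for all $t$.

\begin{lemma}\label{lem:ws}
A solution $z\in C([0,T];\HH)$ is a Leray solution. For any Leray solution $z_1$
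we have $\nl2{z_1(t)-z(t)}\le C\nl2{z_1(0)-z(0)}$ on $[0,T]$, where $C$ depends
on $\sup_t\|z\|_\HH$.
\end{lemma}

\begin{proof}
Let $J$ be an even mollifier. We test the equation of $z_1$ with $Jz$ and that
of $z$ with $Jz_1$. As $u_1\in L^2_tL^6$, $\nabla z\in C_t(L^2\cap L^3)$ and
$u\in L^\infty$, we can remove $J$ and obtain
\[
\langle z_1,z\rangle\Big|_0^t+2\int_0^t\DD(z_1,z)
=\int_0^t\langle(u_1-u)\cdot\nabla z,z_1\rangle .
\]
The same computation with $z_1=z$ gives the energy equality for $z$. Let
$Z=(v,b)=z_1-z$. Since $\langle v\cdot\nabla z,z\rangle=0$, we deduce
\[
\frac12\nl2{Z(t)}^2+\int_0^t\DD(Z,Z)\le\frac12\nl2{Z(0)}^2
+\int_0^t\nl6v\nl3{\nabla z}\nl2Z .
\]
We conclude by \eqref{coer}, the Sobolev inequality and the Gronwall lemma.
\end{proof}

We call a solution \emph{smooth} if it is continuous in time with values in
every $H^s$. By \eqref{coer} and the classical energy method, a datum in
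$\bigcap_sH^s$ has a unique maximal smooth solution, which persists as long as
its $H^3$ norm is bounded. On a time interval we write
\[
[f]_s=\sup_t\sup_{j}2^{js}\nl2{\dot\Delta_jf(t)}.
\]
Splitting the dyadic sums and using the Bernstein inequalities gives
\begin{equation}\label{interp}
\|f\|_{\dot B^{3/2}_{2,1}}\le C[f]_0^{1/2}[f]_3^{1/2},\qquad
\nl\infty{\nabla f}\le C[f]_{3/2}^{1/3}[f]_3^{2/3}.
\end{equation}
If $\partial_tv-\nu\Delta v=\P(2\chi\curl b-\dive G-r)$, the Duhamel formula for
each block gives
\begin{equation}\label{heat}
[\nabla v]_s\le C\bigl(\|\nabla v(0)\|_{\dot H^s}+[b]_s+[G]_s+[r]_{s-1}\bigr),
\end{equation}
and $[r]_{-1}\le C\sup_t\nl{6/5}r$.

The important feature of the next estimate is that it involves only the
symmetric part of $\nabla u$.

\begin{lemma}\label{lem:H3}
Let $z$ be a smooth solution on $[0,T']$, $T'\le T$, with $\|z\|_\HH\le L$. Then
\[
\sup_t\nl2{\nabla^3z}+[z^\sharp]_3\le
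C_L\,\|z^\sharp(0)\|_{H^3}\exp\Bigl(3\int_0^{T'}\St_u\Bigr).
\]
\end{lemma}

\begin{proof}
We apply $\partial_i\partial_j\partial_k$ to the system, multiply by
$\partial_i\partial_j\partial_kz$ and sum over all indices. The terms with one
derivative on the transporting velocity add up to
$3\sum\int\partial_iu_l\,\partial_l\partial_j\partial_kz\cdot
\partial_i\partial_j\partial_kz$. This is at most
$3\St_u\nl2{\nabla^3z}^2$ in absolute value. The other nonlinear terms are
bounded by
\[
C\bigl(\nl3{\nabla^2u}\nl6{\nabla^2z}+\nl6{\nabla^3u}\nl3{\nabla z}\bigr)
\nl2{\nabla^3z}\le\frac\nu2\nl2{\nabla^4u}^2+C_L\nl2{\nabla^3z}^2 .
\]
By \eqref{coer}, we get
$\frac12\frac{\rm d}{{\rm d}t}\nl2{\nabla^3z}^2
\le(C_L+3\St_u)\nl2{\nabla^3z}^2$. The bound on $[\nabla u]_3$ then follows from
\eqref{heat} with $G=u\otimes u$, because
$\|u\otimes u\|_{\dot H^3}\le C\nl\infty u\|u\|_{\dot H^3}$.
\end{proof}

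We say that $(u,w)$ is \emph{symmetric} if both fields are equivariant under the
rotations about $\ee_3$, $u$ is odd and $w$ is even. By uniqueness, smooth
solutions preserve this property. A symmetric velocity vanishes at the origin.

\begin{definition}\label{def:wave}
Let $A(t)$, $0\le t\le T$, be a continuous family of traceless matrices. A
\emph{wave} for $A$ is a solution $(V,B,q)$, in the Schwartz class in $x$, of
\begin{equation}\label{wave}
\partial_tB+Ax\cdot\nabla B+\nabla q+\alpha B=0,\quad \dive B=0,\quad
V=\theta\curl(-\Delta)^{-1}B .
\end{equation}
It has \emph{size at most $Q$} if, for all $t$, its spectrum lies in
$\{Q^{-1}\le|\xi|\le Q\}$ and the functions $V,\partial_tV,B,q$ and their space
derivatives of order at most $4$ are bounded by $Q(1+|x|)^{-6}$.
\end{definition}

\begin{proposition}\label{prop:layer}
There are an absolute integer $P\ge8$ and a constant $Q_0$ such that the
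following holds for $Q\ge Q_0$ and $\lambda\ge1$. Let $\bar z$ be a symmetric
smooth solution on $[0,T]$, let $A(t)=\nabla\bar u(0,t)$, and assume that
\begin{equation}\label{hyp}
\|\bar z\|_\HH\le\tfrac12,\qquad |A|\le Q,\qquad
\exp\int_0^T\St_{\bar u}\le Q,\qquad
\|\bar z^\sharp(0)\|_{H^3}\le\lambda^{3/2}.
\end{equation}
Let $(V,B,q)$ be a wave for $A$ of size at most $Q$, with $(V,B)$ symmetric. For
$0<\delta\le Q^{-P}$ set
\[
\ep=\delta^4/\lambda,\qquad
\tilde z=(\tilde u,\tilde w)=\delta\,(\ep V,B)(x/\ep,t).
\]
Then the smooth solution $z$ with datum $\bar z(0)+\tilde z(0)$ exists on
$[0,T]$, and $\|z^\sharp(0)\|_{H^3}\le\ep^{-3/2}$. On $[0,T]$, the error
$Z=z-\bar z-\tilde z$ and the strain satisfy
\begin{gather}
\|Z\|_\HH+\nl\infty{Z^\sharp}+\|Z^\sharp\|_{\dot B^{3/2}_{2,1}}\le\delta^{5/4},
\label{err}\\
\St_u\le\max\bigl\{\St_{\bar u},\ \tfrac12|A+A^T|+1\bigr\}+\delta^{5/4},
\label{strain}
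\end{gather}
where matrices are measured in the operator norm.
\end{proposition}

\begin{proof}
In this proof, $f\lesssim g$ means $f\le CQ^Ng$ with an absolute exponent $N$.
Taking $P$ and $Q_0$ large, we can absorb such a factor in $\delta^{-1/4}$.

\paragraph{Step 1. The residual.}
By Lemma~\ref{lem:H3} and \eqref{interp}, we have
$[\bar z^\sharp]_3\lesssim\lambda^{3/2}$ and
$\nl\infty{\nabla\bar z^\sharp}\lesssim\lambda$. Hence
\begin{equation}\label{taylor}
|\bar u-Ax|\lesssim\lambda|x|^2,\qquad
|\nabla\bar u-A|\lesssim\lambda|x|,\qquad |\nabla\bar w|\lesssim\lambda .
\end{equation}
By scaling, $\|\tilde z\|_\HH+\nl\infty{\tilde z^\sharp}\lesssim\delta$ and
$\|\tilde z^\sharp\|_{H^3}\lesssim\delta\ep^{-3/2}$. As
$\lambda^{3/2}=\delta^6\ep^{-3/2}$, we also get
$\|z^\sharp(0)\|_{H^3}\lesssim\delta\ep^{-3/2}$, which gives the claimed bound
on the datum.

Let $z_a=\bar z+\tilde z$, $\tilde q=\delta\ep q(x/\ep,t)$ and $Z=(v,b)$. We
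have $\nu\Delta\tilde u+2\chi\curl\tilde w=0$ and
$2\chi\curl\tilde u-4\chi\tilde w=-\alpha\tilde w$. Therefore $Z(0)=0$ and
\begin{equation}\label{eqZ}
\begin{aligned}
&\partial_tv+\P(u\cdot\nabla v+v\cdot\nabla u_a)=\nu\Delta v+2\chi\curl b-\P r_1,\\
&\partial_tb+u\cdot\nabla b+v\cdot\nabla w_a
=\kappa\nabla(\dive b)+2\chi\curl v-4\chi b-r_2+\nabla\tilde q,
\end{aligned}
\end{equation}
where
\[
r_1=\partial_t\tilde u+u_a\cdot\nabla\tilde u+\tilde u\cdot\nabla\bar u,\qquad
r_2=(\bar u-Ax)\cdot\nabla\tilde w+\tilde u\cdot\nabla\bar w
+\tilde u\cdot\nabla\tilde w .
\]
By \eqref{taylor} and $\lambda\ep=\delta^4$, we have
$|r_1|\lesssim\delta\ep(1+|x|/\ep)^{-4}$ and
$|r_2|\lesssim\delta^2(1+|x|/\ep)^{-4}$. Since $\ep\le\delta$, it follows that
\[
\nl{6/5}{r_1}+\nl2{r_2}+\nl2{\tilde q}\lesssim\delta^2\ep^{3/2}.
\]

\paragraph{Step 2. Estimate in $L^2$.}
Multiplying \eqref{eqZ} by $Z$ gives
\begin{multline*}
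\frac12\frac{\rm d}{{\rm d}t}\nl2Z^2+\DD(Z,Z)\le\nl6v\nl3{\nabla z_a}\nl2Z\\
+\nl{6/5}{r_1}\nl6v+\nl2{r_2}\nl2b+\nl2{\tilde q}\nl2{\dive b}.
\end{multline*}
The last term is absorbed thanks to $\kappa>0$. Moreover $\|z_a\|_\HH\le1$, so
the constant in the Gronwall lemma does not depend on $Q$. Thus, as long as $z$
exists,
\begin{equation}\label{L2}
\nl2Z\lesssim\delta^2\ep^{3/2}.
\end{equation}

\paragraph{Step 3. Bootstrap.}
Suppose that $\|Z\|_\HH+\nl\infty{Z^\sharp}\le\frac14$ on $[0,T']$. There
$\|z\|_\HH\le1$ and $\St_u\le\St_{\bar u}+1$. Lemma~\ref{lem:H3} bounds $z$ in
$H^3$ and gives $[z^\sharp]_3\lesssim\delta\ep^{-3/2}$, hence also
$[Z^\sharp]_3\lesssim\delta\ep^{-3/2}$. Next we apply \eqref{heat} to $v$, with
$s=0$ and $|G|\le(|u|+|u_a|)|v|\le C|v|$. With \eqref{L2} this yields
$[Z^\sharp]_0\lesssim\delta^2\ep^{3/2}$. By \eqref{interp},
\[
\|Z^\sharp\|_{\dot B^{3/2}_{2,1}}\lesssim\delta^{3/2}.
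\]
This norm controls those of $\dot H^{3/2}$ and $L^\infty$. So \eqref{err} holds
on $[0,T']$, and by continuity we can take $T'=T$.

Finally, if $|x|\le\ep/\delta$, then \eqref{taylor} gives
$|\nabla u-A|\lesssim\delta$. If $|x|\ge\ep/\delta$, the decay of $\nabla V$
gives $|\nabla u-\nabla\bar u|\lesssim\delta^{3/2}$. This proves
\eqref{strain}.
\end{proof}

\section{Explicit formulas and dispersion for the waves}\label{sec:waves}

We now solve \eqref{wave}. To remove the damping, we use the backward clock
\[
\tau(t)=\int_t^T\rho(t')\dd t',\qquad \rho(t)=e^{\alpha(T-t)},\qquad
\tau_0=\tau(0).
\]
The gradient at the origin of a symmetric velocity is traceless and commutes
with the rotations about $\ee_3$. So it has the form
\begin{equation}\label{A}
A(t)x=\rho(t)\bigl(\Omega(\tau)\,\ee_3\times x+\Lambda(\tau)\,Dx\bigr).
\end{equation}
We call the pair $(\Omega,\Lambda)$ of continuous functions on $[0,\tau_0]$ the
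\emph{history} of the flow.

Fix a radial $\phi\in C_c^\infty(\{1<|\eta_h|<2\})$ with
$\int_{\R^2}\phi\,|\eta_h|\dd\eta_h=1$. Let $f\in C_c^\infty((1,2);\mathbb C)$
and $k>0$. For $\eta\in\R^3$ and $\sigma=\eta_3/|\eta_h|$, we define
\begin{gather*}
\ell(\tau)=\int_0^\tau\Lambda,\qquad h(\tau)=ke^{3\ell(\tau)/2},\qquad
\xi=e^{-\ell/2}\eta_h+ke^{\ell}\eta_3\ee_3,\\
\sn=\frac{\xi_3}{|\xi|}=\frac{\sigma h}{\sqrt{1+\sigma^2h^2}},\qquad
\cs=\frac1{\sqrt{1+\sigma^2h^2}},\qquad
\psi(\sigma,\tau)=\int_0^\tau\Omega\,\sn\dd\tau' .
\end{gather*}
We use the orthonormal frame $\hat\xi=\xi/|\xi|$,
$\ee=\ee_3\times\eta_h/|\eta_h|$, $\nn=\hat\xi\times\ee$, and we set
\begin{equation}\label{defB}
B(x,t)=\frac{2\rho}\theta\int\cos(x\cdot\xi)\,
\bigl(\operatorname{Re}\zeta\;\nn+\operatorname{Im}\zeta\;\ee\bigr)\dd\eta,
\qquad \zeta=\phi(\eta_h)f(\sigma)e^{-i\psi}.
\end{equation}

Let us check that this is a wave. The field $B$ is even, axisymmetric and
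divergence free. Axisymmetry gives $(\ee_3\times x)\cdot\nabla B=\ee_3\times B$.
As $\partial_t\xi=-\rho\Lambda D\xi$, the function $x\cdot\xi$ is transported by
the field $\rho\Lambda Dx$. Moreover $\partial_t\nn$ is parallel to $\xi$, and
\[
\partial_t\zeta=i\rho\Omega\sn\,\zeta,\qquad
\ee_3\times\nn=-\sn\,\ee,\qquad \ee_3\times\ee=\sn\,\nn-\cs\,\hat\xi .
\]
Hence the amplitude $g=\rho(\operatorname{Re}\zeta\,\nn+
\operatorname{Im}\zeta\,\ee)$ is such that
$\partial_tg+\rho\Omega\,\ee_3\times g+\alpha g$ is parallel to $\xi$. Since
$\cos(x\cdot\xi)\,\xi$ is a gradient, \eqref{wave} holds for a suitable $q$, with
\[
V=-2\int\sin(x\cdot\xi)\,\frac{\xi\times g}{|\xi|^2}\dd\eta .
\]
We denote by $(\Omega_B,\Lambda_B)$ the history of $V$. From
$2\rho\Omega_B=\theta B_3(0,t)$, $\rho\Lambda_B=\partial_3V_3(0,t)$ and
$\nn\cdot\ee_3=\cs$, we obtain
\begin{equation}\label{resp}
\Omega_B=\operatorname{Re}\int f\,\cs\,e^{-i\psi}\dd\sigma,\qquad
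\Lambda_B=-2\operatorname{Im}\int f\,\sn\,\cs\,e^{-i\psi}\dd\sigma .
\end{equation}

The Fourier transforms of $V,\partial_tV,B,q$ are explicit, and the change of
variables $\eta\mapsto\xi$ is linear with determinant $k$. Differentiating them
shows the following. If $|\Omega|,|\Lambda|,e^{|\ell|},k,k^{-1}$ are all at most
$R$, then each Schwartz seminorm of the wave, and also its size, is bounded by a
constant times a fixed power of $R$. Furthermore,
\begin{equation}\label{L2B}
\begin{gathered}
\nl2{(\nabla V,B)}\le Ck^{-1/2},\\
\operatorname{supp}\widehat B\subset\{\varrho\le|\xi|\le6\varrho\},\qquad
\varrho=\max\{e^{-\ell/2},ke^\ell\}.
\end{gathered}
\end{equation}

The finer behavior of the wave is governed by the quantities
\[
\Phi(\tau)=\int_0^\tau\Omega h,\qquad
\Psi(\tau)=\int_0^\tau\frac{\Omega h}{(1+h^2)^{3/2}},\qquad
F(y)=\operatorname{Re}\int f(\sigma)e^{-i\sigma y}\dd\sigma .
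\]

\begin{lemma}\label{lem:disp}
Assume that $\Omega\ge0$. The following estimates hold, with constants
independent of the history and of $k$.
\begin{itemize}
\item[a)] For every $M$,
$\;|\Omega_B|+(1+h^{-1})|\Lambda_B|\le C_{f,M}(1+\Psi)^{-M}$.
\item[b)] $\nl\infty{(\nabla V,B)}\le C(1+\Psi)^{-3/2}$.
\item[c)] If $h\le h_*\le1$ on $[0,\tau]$, then at $\tau$
\[
|\Omega_B-F(\Phi)|+|h^{-1}\Lambda_B+2F'(\Phi)|\le C_fh_*^2(1+\Phi).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_\sigma\sn=h(1+\sigma^2h^2)^{-3/2}$. For $1\le\sigma\le2$ this
implies
\begin{equation}\label{psi}
\tfrac18\Psi\le\partial_\sigma\psi\le\Psi,\qquad
|\partial_\sigma^j\psi|\le C_j\Psi\quad(j\ge1).
\end{equation}
The functions $\sn$, $\cs$ and $(1+h^{-1})\sn\cs$ are bounded with all their
$\sigma$-derivatives, uniformly in $h$. So a) follows from \eqref{resp} by
repeated integration by parts.

For b) we may assume $\Psi\ge1$. The components of $\nabla V$ and $B$ are sums of
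integrals
\[
I=\int e^{i(y\cdot\eta\pm\Psi\varphi(\eta))}\,\omega(\eta)\dd\eta,
\qquad \varphi=\psi/\Psi,
\]
where $y\in\R^3$, and $\omega$ has a fixed compact support and uniformly bounded
derivatives. By \eqref{psi}, the derivatives of $\varphi$ are uniformly bounded
as well. The Hessian of $\varphi$ has the eigenvalue
$-\sigma\partial_\sigma\varphi/|\eta_h|^2$ in the direction $\ee$. Its block in
the meridian plane has determinant $-(\partial_\sigma\varphi)^2/|\eta_h|^4$.
Thus
\[
\det\nabla^2\varphi=\sigma(\partial_\sigma\varphi)^3|\eta_h|^{-6}\ge c>0 .
\]
After a fixed partition of unity we can assume that
$|\nabla\varphi(\eta+\eta')-\nabla\varphi(\eta)|\ge c|\eta'|$ whenever $\eta$ and
$\eta+\eta'$ are in the support of $\omega$. Writing $|I|^2$ as an integral in
$(\eta,\eta')$ and integrating by parts four times in $\eta$, we get
$|I|^2\le C\int(1+\Psi|\eta'|)^{-4}\dd\eta'=C\Psi^{-3}$.

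For c), note that $|\cs-1|+|h^{-1}\sn\cs-\sigma|\le Ch_*^2$ and
$|\psi-\sigma\Phi|\le4h_*^2\Phi$. It remains to insert these bounds in
\eqref{resp} and to observe that
$F'(y)=\operatorname{Im}\int\sigma fe^{-i\sigma y}\dd\sigma$.
\end{proof}

Only the values of $F$ on $[0,\infty)$ matter, and these are essentially
arbitrary.

\begin{lemma}\label{lem:dense}
Let $F_0\in C_c^\infty([0,\infty);\R)$, $M\ge0$ and $c_*>0$. There exists
$f\in C_c^\infty((1,2);\mathbb C)$ such that
\[
|F(y)-F_0(y)|+2|F'(y)-F_0'(y)|\le c_*(1+y)^{-M}\qquad\text{for all }y\ge0 .
\]
\end{lemma}

\begin{proof}
Consider the Banach space of real $C^1$ functions $G$ on $[0,\infty)$ such that
$(1+y)^M(|G|+|G'|)\to0$ at infinity, with the corresponding weighted norm. A
continuous linear form on this space defines a real tempered distribution on
$\R$ supported in $[0,\infty)$. If the form vanishes on all the functions $F$,
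the Fourier transform of this distribution vanishes on $(1,2)$. This Fourier
transform is the boundary value of a holomorphic function in a half-plane, so it
vanishes identically. Then the form vanishes on $F_0$, and we conclude by the
Hahn--Banach theorem.
\end{proof}

\section{Amplification of the rotation at the origin}\label{sec:ampli}

This section deals only with histories. We show that adding waves one at a time
makes $\Omega$ grow like $\tau^{-8}$, and that each wave is strongly dispersed
at the initial time.

Let $K=2^8$, $m=K-1$ and $\beta=1/(8m)$. For a number $\Omega_0\ge1/\tau_0$ to
be chosen, we set
\[
\tau_n=2^{-n}\tau_0,\qquad \Omega_n=K^n\Omega_0,\qquad
\Theta_n=\Omega_n\tau_n=2^{7n}\Theta_0 .
\]
We divide $I_n=[\tau_{n+1},\tau_n]$ into $m$ equal intervals
$J_{n,1},\dots,J_{n,m}$, numbered from left to right.

Let $\delta_0,\delta_1,\dots$ be reciprocals of positive integers. We start from
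the history $(0,0)$ and modify it in \emph{stages} $n=0,1,\dots$ Stage $n$
consists of \emph{rounds} $r=1,\dots,m$, except that stage $0$ begins with an
additional round $r=0$. Each round of stage $n$ consists of $1/\delta_n$
\emph{steps}. In a step we form the wave \eqref{defB} for the current history,
with a fixed $f$ and with the following value of $k$:
\begin{equation}\label{rule}
k=k_*\quad\text{if }r=0,\qquad\quad
\Phi(\sup J_{n,r})=1\quad\text{if }r\ge1 .
\end{equation}
Here $k_*$ is a small constant. The second condition determines $k$ when
$\Omega>0$, since $\Phi$ is proportional to $k$. We then add to the history the
increment
\begin{equation}\label{step}
\delta_n\Omega_n(\Omega_B,\Lambda_B)+\delta_n(E_1,E_2),\qquad
|E_1|,|E_2|\le\frac{\beta}{2\tau_0}\,2^{-n},
\end{equation}
where $E_1,E_2$ are arbitrary continuous functions obeying this bound. They will
account for the error in Proposition~\ref{prop:layer}. During stage $n$ we cover
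$[0,\tau_0]$ by the intervals $I^n_l=I_l$, $0\le l<n$, and $I^n_n=[0,\tau_n]$.

\begin{proposition}\label{prop:ampli}
One can choose $f$, $\Omega_0$ and $k_*$ so that the scheme is well defined and
has the following properties, whatever the numbers $\delta_n$ and the functions
$E_1,E_2$.
\begin{itemize}
\item[i)] During round $0$, $|\Omega|\le2\Omega_0$ and $|\Lambda|\le1/\tau_0$.
Afterwards, at any moment of stage $n$ and for $0\le l\le n$,
\begin{equation}\label{inv}
\tfrac12\Omega_l\le\Omega\le2K\Omega_l,\quad
|\Lambda|\le\frac C{\tau_l}\quad\text{on }I^n_l,\qquad
\int_{I_l^n}|\Lambda|\le5m .
\end{equation}
\item[ii)] The $L^1$ norms of the increments of $\Lambda$ during one stage add
up to at most $5m$.
\item[iii)] The waves used in stage $n$, round $0$ excepted, satisfy
$k\simeq1/\Theta_n$ and
\begin{equation}\label{gain}
\Psi(\tau_{n-i})\ge c\,2^{6i},\qquad 0\le i\le n .
\end{equation}
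\end{itemize}
The constants in these statements are absolute.
\end{proposition}

\begin{proof}
In this proof, constants without subscript are absolute. We set
\[
\Gamma=4Ke^{8m},\qquad c_0=\frac1{2m\Gamma},
\]
and we fix a smooth nonincreasing function $F_0$, equal to $1$ on $[0,1-c_0]$
and to $0$ on $[1,\infty)$. We split the increment \eqref{step} into a
\emph{main part} and a remainder $\delta_n(R_1,R_2)$. The main part is
$\delta_0\Omega_0(1,0)$ in round $0$, and
\begin{equation}\label{mainpart}
\delta_n\Omega_n\bigl(F_0(\Phi),\,-2hF_0'(\Phi)\bigr)
\end{equation}
in the other rounds. Both components are nonnegative. We prove by induction on
the steps that
\begin{equation}\label{rem}
|R_1|\le\beta\,2^{l-n}\Omega_l,\qquad |R_2|\le\beta\,2^{l-n}/\tau_l
\qquad\text{on }I^n_l,\quad 0\le l\le n,
\end{equation}
and that, in a round $r\ge1$,
\begin{itemize}
\item[(M)] $F_0(\Phi)$ equals $1$ to the left of $J_{n,r}$ and $0$ to its right.
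The second component of \eqref{mainpart} is at most $C\delta_n/\tau_n$, and its
integral lies in $[\frac45\delta_n,4\delta_n]$.
\end{itemize}
The terms $E_1,E_2$ use at most one half of the bounds allowed in \eqref{rem}.
Round $0$ is treated last, because $k_*$ is the last constant to be chosen. In
Steps 1--4 we consider a step in a round $r\ge1$ of stage $n$, and we assume
\eqref{rem} and (M) for all the previous steps.

\paragraph{Step 1. Bounds on the current history.}
We sum \eqref{rem} over the previous steps. On $I^n_l$, the total remainder in
$\Omega$ is at most
\[
\beta\Omega_0+m\beta\sum_{n'\le l}\Omega_{n'}
+m\beta\sum_{n'>l}2^{l-n'}\Omega_l\le4m\beta\,\Omega_l=\tfrac12\Omega_l .
\]
In the same way, the total remainder in $\Lambda$ is at most $1/(2\tau_l)$.

By (M), a complete stage $l$ raises the main part of $\Omega$ on
$[0,\tau_{l+1}]$ from $\Omega_l$ to $(1+m)\Omega_l=\Omega_{l+1}$, and its rounds
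$r\ge1$ do not change the main parts beyond $\tau_l$. So the main part of
$\Omega$ lies between $\Omega_l$ and $K\Omega_l$ on $I^n_l$. The main part of
$\Lambda$ on $I^n_l$ comes from stage $l$ alone. Its integral is at most $4m$,
and at least $\frac45m$ if $l<n$. This gives \eqref{inv}, together with
\begin{equation}\label{stretch}
\int_{I_l}\Lambda\ge\tfrac45m-\tfrac12\ge\tfrac23m,\qquad l<n .
\end{equation}
Moreover, the main parts of the earlier rounds of stage $n$ vanish on $J_{n,r}$.
Hence
\begin{equation}\label{low}
\tfrac12\Omega_n\le\Omega\le\tfrac52\Omega_n\qquad\text{on }J_{n,r}.
\end{equation}

\paragraph{Step 2. The main part.}
By \eqref{inv}, $h$ varies by a factor at most $e^{8m}$ on each $I^n_l$. So
$\Omega h$ varies by a factor at most $\Gamma$ on $[0,\tau_n]$. Since
$\Phi(\sup J_{n,r})=1$ and $\frac12\tau_n\le\sup J_{n,r}\le\tau_n$, we deduce
that $h\simeq1/\Theta_n$ on $[0,\tau_n]$. In particular
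$k=h(0)\simeq1/\Theta_n$. We also get
\[
\int_{J_{n,r}}\Omega h\ge\frac{|J_{n,r}|}{\Gamma\tau_n}=c_0 ,
\]
so that $\Phi(\inf J_{n,r})\le1-c_0$. This proves the first two assertions of
(M). For the last one, we use ${\rm d}\Phi=\Omega h\dd\tau$ to write
\[
\int-2\delta_n\Omega_nhF_0'(\Phi)\dd\tau
=2\delta_n\int_{J_{n,r}}\frac{\Omega_n}{\Omega}\,|F_0'(\Phi)|\dd\Phi .
\]
By \eqref{low}, this number lies in $[\frac45\delta_n,4\delta_n]$.

\paragraph{Step 3. Lower bound on the dispersion.}
Let $h_i=h(\tau_{n-i})$ for $0\le i\le n$. By \eqref{inv} and \eqref{stretch},
we have $e^mh_i\le h_{i+1}\le e^{8m}h_i$. Consequently
\begin{equation}\label{hi}
c\,e^{mi}/\Theta_n\le h_i\le Ce^{8mi}/\Theta_n,\qquad
h\simeq h_i\quad\text{on }I^n_{n-i}.
\end{equation}
Keeping only the contribution of $I^n_{n-i}$, we find
\begin{equation}\label{Psii}
\Psi(\tau_{n-i})\ge c\,2^{-7i}\,\Theta_n\,h_i(1+h_i^2)^{-3/2}.
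\end{equation}
If $h_i\le1$, the right-hand side is at least $c2^{-7i}e^{mi}\ge c2^{6i}$.

Suppose that $h_i>1$. We take $\Theta_0$ large enough to have $h_0\le1$. Then
there is $i'<i$ with $h_{i'}\le1<h_{i'+1}$, so that $h_{i'}\simeq1$. By
\eqref{hi}, $2^{7i'}\le e^{mi'/7}\le C\Theta_n^{1/7}$. Applying \eqref{Psii} to
$i'$, we get
\[
\Psi(\tau_{n-i})\ge\Psi(\tau_{n-i'})\ge c\,\Theta_n^{6/7}\ge c\,2^{6n}.
\]
This proves \eqref{gain}. As $\Psi$ is nondecreasing and $\Phi\ge\Psi$, it
follows that
\begin{equation}\label{gain2}
1+\Phi\ge1+\Psi\ge c\,2^{6i}\qquad\text{on }I^n_{n-i}.
\end{equation}

\paragraph{Step 4. The remainder.}
Let $l=n-i$. On $I^n_l$ we have $\Omega_n/\Omega_l=2^{8i}$ and, by \eqref{hi},
$\Omega_n\tau_lh\le C2^ie^{8mi}$. So there are absolute constants $M\ge1$ and
$0<c_1\le\beta/2$ such that \eqref{rem} follows from
\begin{equation}\label{goal}
\mathcal E:=|\Omega_B-F_0(\Phi)|+|h^{-1}\Lambda_B+2F_0'(\Phi)|\le c_12^{-Mi}
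\qquad\text{on }I^n_{n-i}.
\end{equation}
By Lemma~\ref{lem:dense} and \eqref{gain2}, we can fix $f$, once and for all, so
that
\begin{equation}\label{choicef}
|F(\Phi)-F_0(\Phi)|+2|F'(\Phi)-F_0'(\Phi)|\le\tfrac12c_12^{-Mi}
\qquad\text{on }I^n_{n-i},
\end{equation}
and $|F(0)-1|\le c_1/2$.

If $i\ge1$, then $F_0(\Phi)=F_0'(\Phi)=0$ on $I^n_{n-i}$.
Lemma~\ref{lem:disp}~a) and \eqref{gain2} give $\mathcal E\le C_f2^{-6Mi}$. This
implies \eqref{goal} for $i>i_0$, where $i_0$ depends only on $f$.

If $i\le i_0$, then \eqref{inv} and \eqref{hi} give $h\le C_{i_0}/\Theta_0$ and
$\Phi\le C_{i_0}$ on $[0,\tau_{n-i}]$. By Lemma~\ref{lem:disp}~c) and
\eqref{choicef},
\[
\mathcal E\le\tfrac12c_12^{-Mi}+C_{f,i_0}\Theta_0^{-2}.
\]
We now fix $\Omega_0$ so large that the last term is at most
$\frac12c_12^{-Mi_0}$. This proves \eqref{goal} in all cases.

\paragraph{Step 5. Round $0$ and conclusion.}
Consider a step of round $0$, and assume \eqref{rem} for the previous ones. Then
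$|\Omega|\le2\Omega_0$ and $|\Lambda|\le\beta/\tau_0$. So $h\le2k_*$ and
$|\psi|\le8k_*\Theta_0$, and \eqref{resp} gives
$|\Omega_B-F(0)|+|\Lambda_B|\le C_fk_*\Theta_0$. Since $|F(0)-1|\le\beta/4$,
\eqref{rem} holds if $k_*$ is small enough. The induction is complete, and we
have proved i) and iii).

For ii), the main parts of one stage contribute at most $4m$. By \eqref{rem},
the remainders contribute at most $2\beta$ per round.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We now realize the scheme of Section~\ref{sec:ampli} by smooth solutions of
\eqref{MP} and pass to the limit. We fix $f,\Omega_0,k_*$ as in
Proposition~\ref{prop:ampli}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a large integer $Q_*$, and with $P$ from Proposition~\ref{prop:layer}, let
\[
Q_n=Q_*^{\,n+1},\qquad \delta_n=Q_n^{-P}.
\]
We number the steps $j=1,2,\dots$ and denote by $n(j)$ the stage of step $j$.
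Stage $n$ has at most $K/\delta_n$ steps. We set $\ep_0=1$ and
$\ep_j=\delta_{n(j)}^4\ep_{j-1}$.

\paragraph{Step 1. The smooth approximations.}
We construct symmetric smooth solutions $z^{(j)}$ on $[0,T]$, starting from
$z^{(0)}=0$, whose histories $(\Omega^{(j)},\Lambda^{(j)})$ follow the scheme.
Assume that this is done up to $j-1$, and let $n=n(j)$. We take the wave
\eqref{defB} for the history of $z^{(j-1)}$, with $k$ given by \eqref{rule}, and
we multiply it by $\Omega_n$. We apply Proposition~\ref{prop:layer} to this wave
with
\[
\bar z=z^{(j-1)},\qquad Q=Q_n,\qquad \delta=\delta_n,\qquad
\lambda=1/\ep_{j-1}.
\]
This gives $z^{(j)}=z^{(j-1)}+\tilde z_j+Z_j$, where $\tilde z_j$ is the layer at
scale $\ep_j$ and $Z_j(0)=0$. By \eqref{err}, the history changes as in
\eqref{step} with $|E_1|,|E_2|\le C\delta_n^{1/4}$, which is admissible if $Q_*$
is large.

We have to check the hypotheses of Proposition~\ref{prop:layer}. The last
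condition in \eqref{hyp} is provided by the previous application of that
proposition. By Proposition~\ref{prop:ampli}, the quantities
$|\Omega|,|\Lambda|,e^{|\ell|},k,k^{-1}$ are at most $C^{n+1}$, with $C$
independent of $Q_*$. So $|A|$ and the size of the wave are at most $Q_n$ if
$Q_*$ is large. Next, for large $Q_*$,
\begin{equation}\label{sums}
\sum_j\delta_{n(j)}^{5/4}\le K\sum_n\delta_n^{1/4},\qquad
\sum_j\delta_{n(j)}^2Q_{n(j)}^2\le K\sum_n\delta_nQ_n^2
\end{equation}
are as small as we wish. Iterating \eqref{strain}, we obtain
\[
\St_{u^{(j-1)}}\le\rho\max_{j'<j}|\Lambda^{(j')}|+2
\le\rho\sum_{1\le j'<j}|\Lambda^{(j')}-\Lambda^{(j'-1)}|+2 .
\]
Proposition~\ref{prop:ampli}~ii) then gives
$\int_0^T\St_{u^{(j-1)}}\dd t\le5m(n+1)+2T\le\log Q_n$.

Finally, the spectrum of $\tilde z_{j}(t)$ lies in
$\{Q_{n(j)}^{-1}\le\ep_{j}|\xi|\le Q_{n(j)}\}$, and these annuli are disjoint.
So the layers are orthogonal in $\HH$, and
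\begin{equation}\label{Hbound}
\|z^{(j-1)}\|_\HH\le
C\Bigl(\sum_{j'<j}\delta_{n(j')}^2Q_{n(j')}^2\Bigr)^{1/2}
+\sum_{j'<j}\delta_{n(j')}^{5/4}.
\end{equation}
We fix $Q_*$ so that all the above requirements hold and the right-hand side of
\eqref{Hbound} is at most $\frac12$ and small enough for assertion ii). The
construction can then be carried on indefinitely.

\paragraph{Step 2. Convergence.}
The estimate \eqref{Hbound}, applied to the tails of the sums, shows that
$z^{(j)}$ converges in $C([0,T];\HH)$ to
\[
z=\sum_j\tilde z_j+\sum_jZ_j .
\]
The limit solves \eqref{MP} and satisfies ii). Assertion iv) follows from
Lemma~\ref{lem:ws}. By \eqref{err}, \eqref{sums} and the embedding
$\dot B^{3/2}_{2,1}\subset\dot B^{3/p}_{p,1}$, the series $\sum Z_j$ converges in
$C([0,T];\XX_p)$.

Fix $l\ge0$ and consider the times at which $\tau\ge\tau_l$. Let $n=n(j)>l$. By
\eqref{gain} and Lemma~\ref{lem:disp}~b),
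\begin{equation}\label{small}
\nl\infty{\tilde z_j^\sharp(t)}\le C\delta_n\Omega_n2^{-9(n-l)}
\le C_l\,\delta_n2^{-n}.
\end{equation}
We write $\tilde z_j^\sharp=\delta_nW(x/\ep_j,t)$ with
$W=\Omega_n(\nabla V,B)$. By \eqref{L2B} and Proposition~\ref{prop:ampli}, we
have $\nl2W\le C2^{12n}$, and the spectrum of $W$ lies in
$\{\varrho\le|\xi|\le6\varrho\}$ with $\varrho\le Ce^{5mn}$. The
$\dot B^{3/p}_{p,1}$ norm is invariant under dilations, so
\[
\|\tilde z_j^\sharp\|_{\dot B^{3/p}_{p,1}}
\le C\delta_n\varrho^{3/p}\nl2W^{2/p}\nl\infty W^{1-2/p}
\le C_l\,\delta_n2^{-n}\bigl(2^{26}e^{15m}\bigr)^{n/p}.
\]
We fix the absolute exponent $p$ so large that this is at most
$C_l\delta_n2^{-n/2}$. The sum over stage $n$ is then at most $C_l2^{-n/2}$.
Hence $z^{(j)}\to z$ in $C([0,T'];\XX_p)$ for every $T'<T$.

\paragraph{Step 3. The singularity.}
For $t<T$ we have $\nabla u^{(j)}(0,t)\to\nabla u(0,t)$. By \eqref{inv}, the
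history of $u$ satisfies $\frac12\Omega_l\le\Omega\le2K\Omega_l$ on every $I_l$.
Since $\Omega_l=\Omega_0(\tau_0/\tau_l)^8$ and $\tau\simeq T-t$, we get
\[
|\curl u(0,t)|=2\rho\,\Omega\simeq(T-t)^{-8}.
\]
Each layer satisfies $\curl\tilde u_j=\theta\tilde w_j$, and
$\sum_j\nl\infty{Z_j^\sharp}$ is bounded on $[0,T]$. So $\curl u-\theta w$ is
bounded on $\R^3\times[0,T)$, and $|w(0,t)|$ blows up at the same rate. On the
other hand,
$|\tilde z_j^\sharp(x,t)|\le C\delta_nQ_n\ep_j/|x|\le C\ep_j/|x|$ and
$\sum\ep_j<\infty$. This completes the proof of i).

\paragraph{Step 4. Regularity of the datum.}
We have $z_0=\sum_j\tilde z_j(0)$. Every Schwartz seminorm of a wave of stage $n$
is at most $C^{n+1}$, where $C$ depends on the seminorm. Therefore, for $M>N$,
\[
|\nabla^N\tilde z_j(x,0)|\le C_{N,M}^{\,n(j)+1}\,\ep_j\,|x|^{-M}.
\]
As $\ep_j\le2^{-j}$ and $j\ge2^{n(j)}$, these bounds are summable. So $z_0$ is
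smooth outside the origin and decays rapidly with all its derivatives.

It remains to prove \eqref{dini}. Let $g_j=\tilde z_j^\sharp(\cdot,0)$ and
$a_n=\delta_n2^{-n}$, and let $n=n(j)\ge1$. By \eqref{small},
$\nl\infty{g_j}\le Ca_n$. By \eqref{gain} with $i=n$ and
Lemma~\ref{lem:disp}~a) with $M$ large, we also have $|g_j(0)|\le C\delta_na_n$.
If $|x|\le\delta_n^2\ep_j$ we compare $g_j(x)$ with $g_j(0)$, and if
$|x|\ge\delta_n^{-2}\ep_j$ we use the decay of the wave. In both cases,
\[
|g_j(x)|\le|g_j(0)|+C\delta_n^3Q_n\le C\delta_na_n .
\]
The intervals $(\delta_{n(j)}^2\ep_j,\delta_{n(j)}^{-2}\ep_j)$ are disjoint, so
for a given $x$ this bound holds for all $j$ but at most one. Summing stage by
stage, we obtain
\[
\Bigl\|\sum_{n(j)>n}g_j\Bigr\|_{L^\infty}\le Ca_n .
\]
Let $\bar\ep_n$ be the last scale used in stage $n$. Then
\[
\sum_{n(j)\le n}\nl\infty{\nabla g_j}\le C/\bar\ep_n,\qquad
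\log(1/\bar\ep_n)\le C(n+1)/\delta_n .
\]
Given $r=|x-y|$ small, let $n$ be the largest integer with
$\bar\ep_n\ge r^{1/2}$. We get
\[
|z_0^\sharp(x)-z_0^\sharp(y)|\le Cr^{1/2}+C\delta_n2^{-n},\qquad
\log(1/r)\le2\log(1/\bar\ep_{n+1})\le C(n+2)/\delta_n .
\]
If $a>1$ satisfies $Q_*^{P(a-1)}<2$, then
$\delta_n2^{-n}\le C(\delta_n/(n+2))^a$, and \eqref{dini} follows.
\end{proof}

\section{Further remarks}

We first show that any amount of spin viscosity removes the singularity.

\begin{proposition}\label{prop:spin}
Let $\mu>0$. If $\epsilon_0$ is small enough, depending only on $\mu$ and
$\chi$, then for every $\gamma>0$ the datum of Theorem~\ref{th:main} gives a
global strong solution
$z\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2)$ of \eqref{MP}.
\end{proposition}

\begin{proof}
For $\gamma>0$ the system is parabolic, and there is a local strong solution
which persists while its $H^1$ norm is bounded. Since $\mu>0$, we have
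$\DD(z,z)\ge c\nl2w^2$. So the energy equality bounds $w$ by $C\epsilon_0$ in
$L^\infty_tL^2\cap L^2_tL^2$, hence in $L^4_tL^2$, uniformly in $\gamma$. Let
$Y(t)=\|\nabla u\|_{L^4(0,t;L^2)}$. We use maximal regularity for the source
$\curl w$, and the Fujita--Kato estimates for the other terms
\cite[Chapter~5]{BCD}. This gives
\[
Y\le C\bigl(\|u_0\|_{\dot H^{1/2}}+\|w\|_{L^4_tL^2}+Y^2\bigr)
\le C\epsilon_0+CY^2 .
\]
By continuity, $Y\le2C\epsilon_0$. The usual $H^1$ estimate
$\frac{\rm d}{{\rm d}t}\nl2{\nabla z}^2
\le C_\gamma(1+\nl2{\nabla u}^4)\nl2{\nabla z}^2$ then shows that the solution
is global.
\end{proof}

The proof of Theorem~\ref{th:main} also has a consequence for smooth data. The
data $z^{(j)}(0)$ are Schwartz functions and converge in $\XX_p$, while
$|\curl u^{(j)}(0,T)|\to\infty$. So, for $\gamma=0$, the vorticity of a smooth
solution cannot be bounded in terms of $T$ and of the $\XX_p$ norm of its datum.

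The logarithmic modulus in \eqref{dini} comes from Step~2 of
Proposition~\ref{prop:layer}, where we need $\nl3{\nabla w}$ to be bounded. This
forces us to spread each stage over exponentially many weak layers. To reach
H\"older data with the same mechanism, one would need a stability estimate for
strong columnar vortices over many rotation periods, which we do not have.

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

We give here the proof of the local existence result.

\begin{proof}[Proof of Theorem~\ref{th:local}]
Uniqueness and the last assertion follow from Lemma~\ref{lem:ws}. The space
$\BB=H^{3/2}\cap B^{3/p}_{p,1}$ is an algebra on which $\P$ is bounded. The same
is true of the Chemin--Lerner space $\widetilde L^\infty_t\BB$, in which the
supremum in time is taken on each dyadic block. We use the following standard
estimate \cite[Chapter~3]{BCD}: if $\dive u=0$, $\kappa'\ge0$ and
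$\partial_tg+u\cdot\nabla g-\kappa'\Delta g=G$, then
\[
\|g\|_{\widetilde L^\infty_t\BB}\le C\exp\Bigl(C\int_0^t\|\nabla u\|_\BB\Bigr)
\Bigl(\|g(0)\|_\BB+\int_0^t\|G\|_\BB\Bigr).
\]

Let $z$ be a smooth solution, and set $w^1=\P w$, $w^2=w-w^1$. The field
$u\cdot\nabla w^1-w^1\cdot\nabla u$ is divergence free, and
$u\cdot\nabla w^2+\sum_iw^2_i\nabla u_i$ is a gradient. Hence
\[
\begin{aligned}
&\partial_tw^1+u\cdot\nabla w^1=\mathcal C+2\chi\curl u-4\chi w^1,\\
&\partial_tw^2+u\cdot\nabla w^2-\kappa\Delta w^2=-\mathcal C-4\chi w^2,
\end{aligned}
\]
where $\mathcal C=(I-\P)(w^1\cdot\nabla u)+\P\sum_iw^2_i\nabla u_i$ satisfies
$\|\mathcal C\|_\BB\le C\|\nabla u\|_\BB\|w\|_\BB$. For the velocity, the Duhamel
formula gives, for $t\le1$,
\[
\|\nabla u\|_{\widetilde L^\infty_t\BB}\le C\bigl(\|\nabla u_0\|_\BB
+\|w\|_{\widetilde L^\infty_t\BB}
+t^{1/2}\|u\cdot\nabla u\|_{\widetilde L^\infty_t\BB}\bigr).
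\]
Let $\mathcal N(t)=\|u\|_{L^\infty_tL^2}+\|z^\sharp\|_{\widetilde L^\infty_t\BB}$.
Together with the energy equality, these estimates yield
\[
\mathcal N\le Ce^{Ct\mathcal N}
\bigl(\|z_0\|_{\XX_p}+t^{1/2}(\mathcal N+\mathcal N^2)\bigr).
\]
So $\mathcal N\le C\|z_0\|_{\XX_p}$ up to a time $T_0$ depending only on
$\|z_0\|_{\XX_p}$, and by Lemma~\ref{lem:H3} the smooth solution exists up to
$T_0$.

For general $z_0\in\XX_p$, we apply this to smooth frequency truncations of
$z_0$. By Lemma~\ref{lem:ws}, the corresponding solutions form a Cauchy sequence
in $C([0,T_0];L^2)$. The limit solves \eqref{MP} and has
$\mathcal N(T_0)<\infty$. Its dyadic blocks are continuous in time, and the
summation indices of the two spaces defining $\BB$ are finite. Thus it belongs
to $C([0,T_0];\XX_p)$.
\end{proof}

\end{document}
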